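# Sharp regularity threshold for Fourier frames on closed hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** The surface measure on the boundary of a polytope has a Fourier frame, while the surface measure on the sphere does not. Earlier extensions of the second fact require smoothness and restrict the way in which the curvature may vanish. We prove that no closed $C^{1,1}$ hypersurface in $\mathbb R^d$ has a Fourier frame, with no assumption on curvature or convexity. The regularity is sharp: in every dimension there is a convex body with log-Lipschitz normal whose boundary has a frame. For smooth hypersurfaces with boundary we show, apart from a borderline case, that the obstruction is a great circle of normal directions.

## Introduction

Let $\Gamma$ be a compact hypersurface in $\mathbb R^d$, $d\ge2$, with surface measure $\sigma$, and write
$$\widehat{f\sigma}(\lambda)=\int_\Gamma e^{-ix\cdot\lambda}f(x)\,d\sigma(x).$$
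A countable set $\Lambda\subset\mathbb R^d$ is a *Fourier frame* for $\Gamma$ if
$$\|f\|_{L^2(\sigma)}^2\lesssim\sum_{\lambda\in\Lambda}|\widehat{f\sigma}(\lambda)|^2\lesssim\|f\|_{L^2(\sigma)}^2\tag{0.1}$$
for all $f\in L^2(\sigma)$. Here $X\lesssim Y$ stands for $X\le CY$, and $X\approx Y$ for $X\lesssim Y\lesssim X$. When $\Gamma$ is a Lipschitz graph, a fine lattice in the base hyperplane satisfies (0.1). A closed surface is not a graph, and the problem is to decide which closed surfaces have frames.

Lev [Lev18] posed this question for the sphere. Iosevich, Lai, Liu and Wyman [ILLW22] showed that there is no frame on a smooth convex surface with everywhere positive curvature, and that there is one on the boundary of every polytope. Their negative result rests on the series
$$\sum_{\lambda\in\Lambda\setminus\{0\}}|\lambda|^{-(d-1)}.\tag{0.2}$$
The left inequality in (0.1), with an upper bound for $\widehat\sigma$, makes it diverge. The right inequality, with a lower bound from stationary phase, makes it converge.

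Chen and Liu [CL25] localized this argument. They treated immersed surfaces with non-vanishing curvature, and also the hemisphere. The most general result we know that allows the curvature to vanish is due to Fan and Liu [FL26]. It covers smooth closed convex surfaces of finite type with at most one vanishing principal curvature at each point. The same paper shows that the relevant pointwise lower bound can fail when two principal curvatures vanish. Our main result removes the hypotheses of convexity, finite type and curvature, and lowers the regularity to $C^{1,1}$, which is sharp.

The method comes from work of Brandolini, Hofmann and Iosevich [BHI03] on a different question, the spherical average decay of the Fourier transform of a convex set. They separate the directions nearly normal to a piece of the surface from the others. They then measure the roughness of the surface by the $L^2$ norm of a finite difference, and pass this through an $L^2$ estimate in the frequency variable. No pointwise decay is needed.

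Our observation is that the right inequality in (0.1) can serve as that $L^2$ estimate. It lets us replace the surface by a smooth one in each dyadic shell of frequencies, at a summable cost. In this way we show that the part of (0.2) lying over one curved subset of $\Gamma$ converges, as in [ILLW22] and [CL25]. The rest of the surface is used only to bound the number of frequencies in tubes, so degenerate points never have to be analyzed. Here are two illustrations.

### Surfaces with flat points

For $d\geq3$ the surface $x_1^4+\dots+x_d^4=1$ has points at which at least two principal curvatures vanish. By Theorem 1.1 it has no Fourier frame. Neither has a torus, a smooth convex surface of infinite type, or the boundary of a Reuleaux triangle.

### Curves and zones

A connected compact $C^{1,1}$ curve in the plane has a frame if and only if some direction is nowhere normal to it. Indeed, the curve is then a Lipschitz graph, and otherwise Theorem 1.1 applies. On $S^2$, Theorem 1.3 shows that a band about the equator has no frame, however thin it is. It also shows that a frame exists on what remains of $S^2$ after removing a smoothly bounded neighborhood of a closed curve symmetric about the origin.

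## Section 1: Fourier frames on hypersurfaces

Let $\mathcal N\subset S^{d-1}$ be the set of unit vectors, of either sign, that are normal to $\Gamma$ at some point. A great circle is the intersection of $S^{d-1}$ with a two-dimensional subspace. We prove three theorems.

**Theorem 1.1.** *Let $\Gamma$ be a finite union of compact $C^{1,1}$ hypersurfaces, with or without boundary. If $\mathcal N=S^{d-1}$, then $\Gamma$ has no Fourier frame. In particular, no closed $C^{1,1}$ hypersurface has one.*

The last sentence follows because $\omega$ is normal to a closed hypersurface where $x\cdot\omega$ is largest.

**Theorem 1.2.** *For every $d\ge2$ there is a convex body in $\mathbb R^d$ whose boundary has a Fourier frame and whose unit normal satisfies*
$$|N(x)-N(y)|\lesssim|x-y|\log\left(2+|x-y|^{-1}\right).$$
*Its boundary is therefore $C^{1,\alpha}$ for all $\alpha<1$.*

**Theorem 1.3.** *Let $\Gamma$ be a compact embedded $C^\infty$ hypersurface with boundary.*

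*(a) If $\mathcal N$ contains no great circle, then $\Gamma$ has a Fourier frame.*

*(b) If $\mathcal N$ contains a great circle through the normal at an interior point of non-zero Gaussian curvature, then $\Gamma$ has no Fourier frame.*

We do not decide the remaining case of Theorem 1.3, in which every great circle in $\mathcal N$ comes entirely from boundary points and points of zero curvature.

Following [DHW14], call a Borel measure $\nu$ on $\mathbb R^d$ a *frame measure* if
$$\|f\|_{L^2(\sigma)}^2\lesssim\int|\widehat{f\sigma}|^2\,d\nu\lesssim\|f\|_{L^2(\sigma)}^2.\tag{1.1}$$
Testing with $f(x)=e^{ix\cdot\lambda}$ shows that $\nu$ is locally finite. The negative results will be proved for all frame measures.

For the positive results we use a theorem of Freeman and Speegle [FS19]: if a bounded measurable family of vectors in a separable Hilbert space is a continuous frame with respect to a $\sigma$-finite measure, then some sequence chosen from the family is a frame. In our setting the upper frame bound limits how often a frequency can be repeated. Hence $\Gamma$ has a Fourier frame as soon as it has a frame measure.

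Throughout, $n=d-1$ and $B_s=\{\lambda\in\mathbb R^d:|\lambda|\le s\}$. We fix a smooth radial cutoff $0\le\chi\le1$ which equals $1$ for $|x|\le2$ and vanishes for $|x|\geq3$.

## Proof of Theorem 1.1

Suppose that $\nu$ is a frame measure. We shall find functions of norm one for which the integral in (1.1) is arbitrarily small.

### Tubes

For $s\ge1$ let
$$T(\omega,s)=\{\lambda:\ |\lambda|\le s^2,\ \operatorname{dist}(\lambda,\mathbb R\omega)\le s\}.$$
We claim that
$$\nu(T(\omega,s))\lesssim s^n\quad(\omega\in\mathcal N),\qquad\text{and hence}\qquad\nu(B_s)\lesssim s^n.\tag{2.1}$$
Let $\omega$ be normal at $x$ to one of the hypersurfaces forming $\Gamma$. Let $f$ be the indicator of the points $y$ of that hypersurface with $|y-x|\le c/s$. Then $\|f\|^2\gtrsim s^{-n}$, and $|(y-x)\cdot\omega|\lesssim|y-x|^2$. If $c$ is small, it follows that $|\lambda\cdot(y-x)|\le1$ for $\lambda\in T(\omega,s)$. Thus $|\widehat{f\sigma}|\geq\frac12\|f\|^2$ on the tube, and (1.1) gives (2.1).

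We now average over directions, using $\mathcal N=S^{d-1}$. If $\mathcal K$ is a spherical cap of radius $\tau\le1$ and $1\le u_0\le u_1$, then
$$\int_{\lambda/|\lambda|\in\mathcal K,\ u_0\le\tau^2|\lambda|\le u_1}|\lambda|^{-n}d\nu\lesssim\tau^n\left(1+\log\frac{\log4u_1}{\log4u_0}\right).\tag{2.2}$$
By iteration it is enough to take $u_1=4u_0^2$. Put $s=2u_0/\tau$. A point $\lambda$ in the domain of integration belongs to $T(\omega,s)$ whenever $|\omega-\lambda/|\lambda||\le s/|\lambda|$. These $\omega$ form a set of measure $\gtrsim(s/|\lambda|)^n$ inside the cap of radius $3\tau$ concentric with $\mathcal K$. Integrating (2.1) over that cap proves (2.2).

### A curved piece of the surface

The Gauss map is locally Lipschitz and, up to sign, onto. By the area formula its Jacobian is non-zero on a set of positive measure. After a rotation, $\Gamma$ therefore contains the graph of a function $\phi$ over an open set, such that $H=D^2\phi$ exists and is invertible on a subset of positive measure. Shrinking the open set and multiplying by a cutoff, we may assume that $\phi\in C^{1,1}(\mathbb R^n)$ has compact support.

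By the theorems of Rademacher and Egorov, there is a compact set $E$ of positive measure on which $H$ and $H^{-1}$ are bounded and
$$\nabla\phi(x)-\nabla\phi(y)=H(y)(x-y)+o(|x-y|)\quad\text{uniformly in }y\in E.\tag{2.3}$$
Shrinking $E$, we may assume that it lies in an open ball $U$, over which the graph is contained in $\Gamma$, and that
$$|\nabla\phi(x)-\nabla\phi(y)|\gtrsim|x-y|\qquad(x\in U,\ y\in E).\tag{2.4}$$
This takes the place of the secant property of [BHI03].

Write $\lambda=(\lambda',t)\in\mathbb R^n\times\mathbb R$, and set
$$Ff(\lambda)=\int f(x)\,e^{-i(\lambda'\cdot x+t\phi(x))}dx.$$
Since $\sigma$ is comparable to $dx$ on the graph,
$$\int|Ff|^2d\nu\approx\|f\|_2^2\qquad(f\in L^2(U)).\tag{2.5}$$

### Smoothing

Fix a real function $\eta\in C_c^\infty(B(0,1))$ with integral $1$ and vanishing moments of orders one and two. For $k\geq0$ put $r_k=2^{-k/2}$ and
$$\phi_k(x)=\int\phi(x-r_kw)\,\eta(w)\,dw,\qquad e_k=2^k(\phi-\phi_k).$$
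Thus $e_k$ is a normalized average of finite differences of $\phi$. Since $\phi\in C^{1,1}$,
$$|e_k|\lesssim1,\qquad|\nabla\phi_k-\nabla\phi|\lesssim r_k,\qquad|\partial^\alpha\phi_k|\lesssim r_k^{2-|\alpha|}\quad(|\alpha|\ge2).\tag{2.6}$$
We also have square function estimates of Dorronsoro type [Do85]:
$$\sum_k\|e_k\|_2^2<\infty,\qquad\sum_{r_k\le\rho}\int_{B(y,\rho)}e_k^2\lesssim\rho^n.\tag{2.7}$$
Indeed $|1-\widehat\eta(\zeta)|\lesssim\min(|\zeta|^3,1)$, so Plancherel's theorem bounds the first sum by $C\|D^2\phi\|_2^2$. For the second, apply this bound to $(\phi-\ell)\chi((\cdot-y)/\rho)$, where $\ell$ is the tangent affine function of $\phi$ at $y$.

From now on $k=k(\lambda)$ is defined by $2^k\le|\lambda|<2^{k+1}$, for $|\lambda|\geq1$. Let $\widetilde Ff(\lambda)$ be defined as $Ff(\lambda)$, with $\phi_k$ in place of $\phi$. Then
$$\widetilde Ff(\lambda)-Ff(\lambda)=\sum_{j\ge1}\frac{(it2^{-k})^j}{j!}\,F(fe_k^j)(\lambda).$$
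Here $|t2^{-k}|\le2$ and $e_k$ is bounded. Minkowski's inequality and the upper bound in (2.5) give the key estimate
$$\int_{2^k\le|\lambda|<2^{k+1}}|\widetilde Ff-Ff|^2d\nu\lesssim\int|f|^2e_k^2\,dx\qquad(f\in L^2(U)).\tag{2.8}$$

The smoothed integral can be estimated pointwise. If $0<s\le r_k$ and $a\in C_c^\infty$ satisfies $|\partial^\alpha a|\lesssim s^{-|\alpha|}$, then
$$|\widetilde Fa(\lambda)|\lesssim\int_{\operatorname{dist}(y,\operatorname{supp}a)\le s}\bigl(1+s|\lambda'+t\nabla\phi(y)|\bigr)^{-d}dy.\tag{2.9}$$
To see this, split $a$ smoothly into pieces supported in boundedly overlapping cubes of diameter $s$. Let $y$ be any point of such a cube. By (2.6), the phase differs there from its linearization at $y$ by a function whose derivatives of order $\alpha$ are $O(s^{-|\alpha|})$. Integration by parts bounds the piece by $Cs^n(1+s|\lambda'+t\nabla\phi_k(y)|)^{-d}$. We may replace $\phi_k$ by $\phi$ here, because $s|t|r_k\le2$. Averaging in $y$ and summing gives (2.9).

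### The test functions

Fix $\theta\in C_c^\infty(B(0,1))$ with $\|\theta\|_2=1$. For large $R$ and $z\in E$ let
$$f_z(x)=R^{n/2}\theta(R(x-z)).$$
Then $\|f_z\|_2=1$, $|Ff_z|\lesssim R^{-n/2}$, and $\int_E|f_z(x)|^2dz\le1$. By (2.7) and (2.8),
$$\int_E\int_{|\lambda|\ge R}|\widetilde Ff_z-Ff_z|^2d\nu\,dz\longrightarrow0\qquad(R\to\infty).\tag{2.10}$$

We apply (2.9) to these functions with $s=\min(1/R,r_k)$. The resulting integrals are handled by the following bound, valid for all $y_0\in\mathbb R^n$ and $\tau\ge0$:
$$\int\Bigl(R^{n/2}\int_{\substack{|y-z|\le2/R\\|y-y_0|\ge\tau}}(1+s|\lambda||y-y_0|)^{-d}dy\Bigr)^2dz\lesssim\frac{|\lambda|^{-n}}{1+s|\lambda|\tau}.\tag{2.11}$$
Indeed, let $g(y)$ be the inner integrand, set equal to zero for $|y-y_0|<\tau$. Then
$$\|g\|_2^2\le\|g\|_1\lesssim(s|\lambda|)^{-n}(1+s|\lambda|\tau)^{-1}.$$
By Young's inequality, the left side of (2.11) is $\lesssim\min(R^{-n}\|g\|_2^2,\|g\|_1^2)$. Use the first bound if $s=1/R$ and the second if $s=r_k$.

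To classify frequencies, let $\Xi=\nabla\phi(E)$ and
$$\xi=-\lambda'/t,\qquad\delta(\lambda)=\operatorname{dist}(\xi,\Xi),$$
with $\delta=\infty$ if $t=0$. Note that $\lambda'+t\nabla\phi=t(\nabla\phi-\xi)$, and that $|t|\approx|\lambda|$ when $\delta\le1$.

### Singular directions

Let $\mathcal G=\{\lambda:|\lambda|\ge1,\ \delta(\lambda)\le|\lambda|^{-1/2}\}$. For $\lambda\in\mathcal G$ choose $y_0\in E$ with $|\nabla\phi(y_0)-\xi|\le r_k$. By (2.4), for $s\le r_k$ and $y\in U$,
$$1+s|\lambda'+t\nabla\phi(y)|\gtrsim1+s|\lambda||y-y_0|.\tag{2.12}$$
Together with (2.9) and (2.11), this yields
$$\int_E|\widetilde Ff_z(\lambda)|^2dz\lesssim|\lambda|^{-n}\qquad(\lambda\in\mathcal G).\tag{2.13}$$

We claim that
$$\int_{\mathcal G}|\lambda|^{-n}d\nu<\infty.\tag{2.14}$$
Take $\psi\in C_c^\infty(U)$ equal to $1$ near $E$. By (2.5), (2.7) and (2.8), $\int_{|\lambda|\geq1}|\widetilde F\psi|^2d\nu<\infty$. So it suffices to show that $|\widetilde F\psi(\lambda)|\gtrsim r_k^n$ for all sufficiently large $\lambda\in\mathcal G$.

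Let $\chi_L(x)=\chi((x-y_0)/(Lr_k))$, where $L\geq1$. By (2.9) with $s=r_k$, and (2.12),
$$|\widetilde F(\psi(1-\chi_L))(\lambda)|\lesssim r_k^n/L.$$
For fixed $L$ and large $k$ we have $\psi\chi_L=\chi_L$. In this part substitute $x=y_0+r_kw$. The averaging by $\eta$ preserves quadratic polynomials. Hence (2.3) shows that, on $|w|\le3L$, the phase is a constant plus
$$\kappa\left(b\cdot w+\tfrac12H(y_0)w\cdot w\right)+o(1),\qquad\kappa=tr_k^2,\quad b=\frac{\nabla\phi(y_0)-\xi}{r_k},$$
uniformly as $k\to\infty$. Here $|\kappa|\approx1$ and $|b|\le1$.

As $L\to\infty$, the Fresnel integral
$$\int\chi(w/L)\,e^{-i\kappa(b\cdot w+\frac12Hw\cdot w)}dw$$
tends in modulus to $(2\pi/|\kappa|)^{n/2}|\det H|^{-1/2}$. The convergence is uniform, since the parameters stay in a compact set on which $\kappa H$ is invertible. Taking $L$ large and then $k$ large proves (2.14).

By (2.13) and (2.14),
$$\int_E\int_{\lambda\in\mathcal G,\ |\lambda|\ge R}|\widetilde Ff_z|^2d\nu\,dz\longrightarrow0\qquad(R\to\infty).\tag{2.15}$$

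### Non-singular directions

Let $M\ge1$ and $\beta>0$. Suppose that $\mathcal F$ is a set of frequencies with $|\lambda|\geq MR$ and $|\lambda'+t\nabla\phi|\ge\beta|\lambda|$ on $B(z,2/R)$. By (2.9), on $\mathcal F$ we have
$$|\widetilde Ff_z(\lambda)|^2\le C_\beta R^{-n}\left((R/|\lambda|)^{2d}+|\lambda|^{-d}\right).$$
Summing over dyadic shells with (2.1) gives
$$\int_{\mathcal F}|\widetilde Ff_z|^2d\nu\le C_\beta/M.\tag{2.16}$$
For fixed $\tau_0>0$ and large $R$, this applies to every $z\in E$ and the set $\{|\lambda|\geq MR,\ \delta(\lambda)\ge\tau_0/5\}$, with $\beta$ depending only on $\tau_0$.

### Intermediate directions

It remains to treat the directions lying in small gaps of $\Xi$. Decompose $\mathbb R^n\setminus\Xi$ into Whitney cubes $Q$, with
$$\operatorname{diam}Q\le\operatorname{dist}(Q,\Xi)\le4\operatorname{diam}Q$$
(see [St70], Chapter VI). Put $\tau_Q=5\operatorname{diam}Q$. Choose $y_Q\in E$ with $|\nabla\phi(y_Q)-\xi|\le\tau_Q$ for all $\xi\in Q$. Define
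$$m(a,b)=\sum_{a\le\tau_Q\le b}|Q|,\qquad\mathcal B_Q=\{\lambda\notin\mathcal G:\ |\lambda|\geq R,\ t\neq0,\ \xi\in Q\}.$$
Then $m(0,1)<\infty$, and so $m(0,\tau_0)\to0$ as $\tau_0\to0$. The sets $\mathcal B_Q$ with $\tau_Q\le\tau_0$ cover all $\lambda\notin\mathcal G$ with $|\lambda|\geq R$ and $\delta(\lambda)<\tau_0/5$.

Fix $Q$ with $\tau=\tau_Q\le1$. On $\mathcal B_Q$ we have $\tau^2|\lambda|>1$ and $r_k\le2\tau$. The directions of $\mathcal B_Q$ lie in two caps of radius $\tau$. Let $\chi_Q(x)=\chi((x-y_Q)/(C_1\tau))$, where $C_1\geq2$ is a large constant.

For $f_z\chi_Q$ we use the upper bound in (2.5) once, for all shells together. With (2.8) and the local estimate in (2.7), this gives
$$\int_E\int_{\mathcal B_Q}|\widetilde F(f_z\chi_Q)|^2d\nu\,dz\lesssim\int\chi_Q^2\Bigl(1+\sum_{r_k\le2\tau}e_k^2\Bigr)dx\lesssim\tau^n.\tag{2.17}$$

Next consider $f_z(1-\chi_Q)$. A point $y$ within distance $s$ of its support satisfies $|y-y_Q|\geq C_1\tau$. If $C_1$ is large, (2.4) then gives $|\lambda'+t\nabla\phi(y)|\gtrsim|\lambda||y-y_Q|$. By (2.9) and (2.11),
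$$\int_E|\widetilde F(f_z(1-\chi_Q))(\lambda)|^2dz\lesssim|\lambda|^{-n}\left(\frac1{1+|\lambda|\tau/R}+\frac1{|\lambda|^{1/2}\tau}\right).$$
By (2.2), each dyadic shell of $\mathcal B_Q$ has $|\lambda|^{-n}d\nu$-measure $O(\tau^n)$. The second term, and the first term on $|\lambda|>R/\tau$, therefore contribute $O(\tau^n)$ by summing geometric series.

What is left is the integral of $|\lambda|^{-n}$ over the part of $\mathcal B_Q$ where
$$\max(1,R\tau^2)\le\tau^2|\lambda|\le R\tau.$$
This range is empty if $\tau<R^{-1}$. By (2.2) the integral is $O(\tau^n)$ if $\tau\ge R^{-1/3}$, and $O(\tau^n\log\log R)$ in every case. Adding (2.17) and summing over $Q$, we obtain, for $\tau_0\le1$,
$$\sum_{\tau_Q\le\tau_0}\int_E\int_{\mathcal B_Q}|\widetilde Ff_z|^2d\nu\,dz\lesssim m(0,\tau_0)+m(R^{-1},R^{-1/3})\log\log R.\tag{2.18}$$

### Choice of the scale

Integrate the lower bound in (2.5) for $f_z$ over $z\in E$. On $B_{MR}$ use $|Ff_z|\lesssim R^{-n/2}$. Outside it use (2.10), (2.15), (2.16) and (2.18). For fixed $\tau_0$ and $M$, as $R\to\infty$, we get
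$$|E|\lesssim\frac{\nu(B_{MR})}{R^n}+\frac{C(\tau_0)}M+m(0,\tau_0)+m(R^{-1},R^{-1/3})\log\log R+o(1).\tag{2.19}$$
The implicit constant does not depend on $\tau_0$, $M$ or $R$. Choose $\tau_0$, and then $M$, so that the second and third terms are as small as we please. It remains to make the first and fourth terms small for the same large $R$.

Let $R_i=2^{2^i}$ and $m_i=m(R_i^{-2},R_i^{-1/3})$. Each cube is counted in at most three of the $m_i$. Hence $\sum m_i<\infty$, and $im_i\to0$ along a subsequence. For every $R\in[R_i,R_i^2]$, the fourth term is $O(im_i)$.

On the other hand, by (2.1), and by (2.2) with finitely many caps of radius $1$,
$$\int_{R_i}^{R_i^2}\frac{\nu(B_{MR})}{R^n}\frac{dR}R\lesssim\frac{\nu(B_{MR_i})}{R_i^n}+M^n\int_{MR_i\le|\lambda|\le MR_i^2}|\lambda|^{-n}d\nu\lesssim M^n.$$
The interval of integration has logarithmic length $2^i\log2$. So it contains an $R$ for which the first term is $O(M^n2^{-i})$. Letting $i\to\infty$ along the subsequence contradicts (2.19). This proves Theorem 1.1. $\square$

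## Proof of Theorem 1.2 and Theorem 1.3

### Countably many facets

We first show that a convex surface $\Gamma$ has a frame measure if it is covered, up to a null set, by countably many facets. For polytopes the existence of a frame is proved in [ILLW22].

Let $\omega_1,\omega_2,\dots$ be the facet normals, distinct up to sign. Let $\Gamma_{j,l}$ be the one or two facets orthogonal to $\omega_j$. Fix $D>\operatorname{diam}\Gamma$, and let $\mathcal L_j$ be a copy of $(2\pi/D)\mathbb Z^n$ in $\omega_j^\perp$. By Parseval's identity on each facet,
$$\sum_j\sum_{\zeta\in\mathcal L_j}\sum_l\Bigl|\int_{\Gamma_{j,l}}e^{-ix\cdot\zeta}f\,d\sigma\Bigr|^2=D^n\|f\|^2_{L^2(\sigma)}.\tag{3.1}$$

Let $\nu_{j,\zeta}$ be normalized length on the segment $\zeta+[-S,S]\omega_j$. The quadratic form $\int|\widehat{f\sigma}|^2d\nu_{j,\zeta}$ has kernel
$$e^{i\zeta\cdot(x-y)}\,\frac{\sin(S\omega_j\cdot(x-y))}{S\omega_j\cdot(x-y)}.$$
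As $S\to\infty$, dominated convergence shows that it tends in $L^2(\sigma\times\sigma)$ to
$$e^{i\zeta\cdot(x-y)}\sum_l1_{\Gamma_{j,l}}(x)1_{\Gamma_{j,l}}(y),$$
which is the kernel of the $(j,\zeta)$ term of (3.1). Choose $S=S(j,\zeta)$ so that the $L^2(\sigma\times\sigma)$ errors add up to less than $D^n/2$. Then $\sum\nu_{j,\zeta}$ is a frame measure.

### The convex body

Let $Z\subset[0,1]$ be the symmetric Cantor set whose $p$-th generation consists of $2^p$ intervals of length $2^{-p}/(p+1)$. It has measure zero. Let $h$ be its Cantor function, extended to equal $1$ on $[1,\infty)$ and to be odd.

An interval shorter than those of generation $p$ meets at most two of them, so the increment of $h$ over it is at most $2^{1-p}$ if it lies in $[0,1]$. Hence $h$ has modulus of continuity $O(r\log(2+1/r))$. Put
$$g(u)=\int_0^uh,\qquad K=\{x:\ g(x_1)+\dots+g(x_d)\le1\}.$$
Then $K$ is a convex body. The gradient $(h(x_1),\dots,h(x_d))$ vanishes only at the origin, so the normal to $\partial K$ has the required modulus of continuity.

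The function $g$ is affine on each component of $\mathbb R\setminus(Z\cup-Z)$. Thus the boundary points with no coordinate in $Z\cup-Z$ lie in countably many facets. The tangential gradient of $x_i$ on $\partial K$ vanishes only at the two points on the $i$-th axis. By the coarea formula, the set where $x_i\in Z\cup-Z$ is therefore null. This proves Theorem 1.2. $\square$

### No great circle

We prove Theorem 1.3(a). The set $\mathcal N$ is closed and symmetric, and the family of great circles is compact. So there is a smooth even function $a\ge0$ on $S^{d-1}$ that vanishes near $\mathcal N$ but does not vanish identically on any great circle. Let $d\nu=w(\lambda)\,d\lambda$, where
$$w(\lambda)=(1-\chi(\lambda))\,|\lambda|^{-1}a(\lambda/|\lambda|)+e^{-|\lambda|^2}.$$
Extend $\Gamma$ to a slightly larger open hypersurface $\Gamma'$ whose normals avoid the support of $a$. For $f\in C_c^\infty(\Gamma')$ we have $\int|\widehat{f\sigma}|^2d\nu=\langle Pf,f\rangle$, where $P$ has kernel $\int e^{i(x-y)\cdot\lambda}w(\lambda)\,d\lambda$. This kernel is smooth off the diagonal.

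Near the diagonal use graph coordinates, and write $\phi(x)-\phi(y)=G(x,y)\cdot(x-y)$ with $G$ smooth and $G(x,x)=\nabla\phi(x)$. The substitution $\zeta=\lambda'+tG$ turns the kernel into
$$\int e^{i(x-y)\cdot\zeta}p(x,y,\zeta)\,d\zeta,\qquad p(x,y,\zeta)=\int w(\zeta-tG(x,y),t)\,dt.$$
Since $a$ vanishes near the directions $\pm(-G,1)$, only $|t|\lesssim|\zeta|$ contributes to the first term of $w$. Hence $p$ is a classical symbol of order zero.

On the diagonal, its principal part is the integral of $|\lambda|^{-1}a(\lambda/|\lambda|)$ over a line which is parallel to the normal and misses the origin. The directions of the points on this line sweep out half of a great circle. Since $a$ is even, the integral is positive.

Thus $P$ is a pseudodifferential operator of order zero with positive principal symbol. By $L^2$ boundedness, Gårding's inequality and density,
$$c\|f\|^2-C\|f\|^2_{H^{-1/2}}\le\int|\widehat{f\sigma}|^2d\nu\le C\|f\|^2\qquad(f\in L^2(\Gamma)).\tag{3.2}$$
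Suppose that $\|f_i\|=1$ and that the middle term tends to zero along $f_i$. Since $w>0$, Fatou's lemma shows that every weak limit of $f_i$ is zero. Then $\|f_i\|_{H^{-1/2}}\to0$ by compactness, contrary to (3.2). So $\nu$ is a frame measure.

### A great circle of normals

We prove Theorem 1.3(b). Let $\nu$ be a frame measure. Choose coordinates so that the curved point is the origin, $\nabla\phi(0)=0$, and the great circle $\mathcal C$ lies in the plane spanned by the first and last coordinate vectors $v_1$ and $v_d$.

Take for $E$ a small closed ball about the origin. Then (2.3) and (2.4) hold, and $\Xi$ contains a ball $\{|\xi|\le2\gamma\}$. The estimates (2.1) and (2.5)–(2.16) did not use $\mathcal N=S^{d-1}$, so they remain valid.

Fix an integer $J$, and let $C_2$ and $M_0$ be large constants independent of $J$. For $0\le j\le J$ put $M_j=M_0(j+1)$. Let $\nu_j$ be the image of $\nu$ under $\lambda\mapsto\lambda-jRv_1$; it is a frame measure with the same bounds. We claim that, for large $R$,
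$$\nu_j(S_j)\gtrsim R^n,\qquad S_j=\{|\lambda'|\le C_2R,\ |\lambda|\le M_jR\},\tag{3.3}$$
with a constant independent of $j$ and $J$.

Average the lower bound in (2.5), for $\nu_j$ and $f_z$, over $|z|\le\rho=1/M_J$. The set $S_j$ contributes $O(R^{-n}\nu_j(S_j))$. Outside $S_j$ we replace $F$ by $\widetilde F$, with error $o(1)$ as $R\to\infty$ by (2.10). On $B(z,2/R)$ we have $|\nabla\phi|\lesssim\rho$ for large $R$. There are three regions.

1. Suppose that $|\lambda|\le M_jR$ and $|\lambda'|>C_2R$. Then $|t\nabla\phi|\lesssim R$, and (2.9) with $s=1/R$ gives $|\widetilde Ff_z|^2\lesssim R^{-n}(R/|\lambda'|)^{2d}$. Summing dyadically in $|\lambda'|$, with (2.1) for $\omega=v_d$, we get a contribution $O(1/C_2)$.

2. Suppose that $|\lambda|>M_jR$ and $|\lambda'|>\gamma|t|$. For large $M_0$, (2.16) applies with $\beta$ depending only on $\gamma$. The contribution is $O(1/M_0)$.

3. Suppose that $|\lambda|>M_jR$ and $|\lambda'|\le\gamma|t|$. For large $M_0$, both $\lambda$ and $\lambda+jRv_1$ lie in $\mathcal G$ and have comparable lengths. By (2.13), and (2.14) for $\nu$, the contribution is $o(1)$ as $R\to\infty$.

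Choosing $C_2$ and $M_0$ large proves (3.3).

The sets $S_j+jRv_1$ have bounded overlap, and each has $\nu$-measure $\gtrsim R^n$. A point $\lambda$ of the $j$-th set lies within $C_2R$ of the plane of $\mathcal C$ and satisfies $|\lambda|\le2M_jR$. For large $R$ it therefore belongs to $T(\omega,(C_2+1)R)$ for all $\omega$ in an arc of $\mathcal C$ of length $\gtrsim1/M_j$. Since $\mathcal C\subset\mathcal N$, we may integrate (2.1) over $\omega\in\mathcal C$. This gives
$$R^n\sum_{j=0}^J\frac1{j+1}\lesssim R^n,$$
with a constant independent of $J$, which is false for large $J$. This completes the proof of Theorem 1.3. $\square$
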